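\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\IM}{I\!M}
\newcommand{\IC}{I\!C}
\newcommand{\IH}{I\!H}
\newcommand{\KER}{K\!E\!R}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\DD}{\mathbb D}
\newcommand{\pH}{{}^p\mathcal H}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Sing}{Sing}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Pure homology through a double cover}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Weber's theorem, which identifies the pure
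homology of a complete complex variety with the image of intersection
homology, and of its extension to arbitrary varieties. We use neither
the Decomposition Theorem, nor weights of sheaves, nor semisimplicity
of monodromy. Instead we apply classical Hodge theory to a double
cover of a linear section of a resolution.

\vskip 6pt
\noindent{\sc Key words}: weight filtration, intersection homology,
double cover, Hodge--Riemann relations.
\end{abstract}

\section{Introduction}

The weight filtration in the homology of a complex variety depends on
the algebraic structure. A.~Weber \cite{We} discovered that for a
complete variety its pure term depends only on the topology, because
it consists of the classes which come from intersection homology. He
obtained this from a more general result, valid without completeness,
on subspaces which he called \emph{image homology}. The purpose of this
note is to give a simpler proof of the general result.

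Varieties are complex, reduced and separated. They need not be
irreducible or quasi-projective. The coefficients are rational; any
other field of characteristic zero is reached by extension of scalars.
We prove the following two statements, which together are Theorems
1.1--1.4 of \cite{We}.

\begin{thm}\label{main1}
There is a unique way to assign to every variety $X$ subspaces
$\IM_k(X)\subset H_k(X)$ so that:
\begin{description}
\item[\sc (a)] $\IM_k(X)=H_k(X)$ for smooth $X$;
\item[\sc (b)] $f_*\IM_k(X')\subset\IM_k(X)$ for every algebraic map
$f:X'\to X$;
\item[\sc (c)] equality holds in {\sc (b)} when $f$ is proper and
surjective.
\end{description}
\end{thm}

\begin{thm}\label{main2}
These subspaces have the further properties:
\begin{description}
\item[\sc (d)] $\IM_k(X)=W^kH_k(X)$ for complete $X$;
\item[\sc (e)] $\IM_k(X)=\im(\iota_X:\IH_k(X)\to H_k(X))$ for
equidimensional $X$;
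\item[\sc (f)] $f_*\IM_k(X')=\IM_k(X)$ for every homeomorphism
$f:X'\to X$.
\end{description}
\end{thm}

\begin{cor}
The pure homology $W^kH_k(X)$ of a complete variety is preserved by
homeomorphisms. In the equidimensional case it equals the image of
$\IH_k(X)$.
\end{cor}

Here $W^kH_k(X)$ is the annihilator of $W_{k-1}H^k(X)$. For $X$ of pure
dimension $n$ we normalize the intersection complex $\IC_X$ to be
perverse, so that $\IH_k(X)=H^{n-k}_c(X;\IC_X)$. The map $\iota_X$ is
induced by the canonical morphism $\iota_X:\IC_X\to\DD_X[-n]$, where
$\DD_X$ is the dualizing complex. The versions of the theorems for
Borel--Moore homology and for cohomology are treated in
\S\ref{variants}.

The difficulty lies in {\sc (e)}. It is concentrated in the following
statement, usually quoted as a consequence of the Decomposition
Theorem. We prove it directly in \S\S\ref{odd}--\ref{retraction}.

\begin{thm}\label{retract}
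Let $X$ be irreducible of dimension $n$, and let $\pi:Y\to X$ be proper
and birational, with $Y$ smooth and quasi-projective. Then there are
morphisms $s:\IC_X\to R\pi_*\Q_Y[n]$ and $r:R\pi_*\Q_Y[n]\to\IC_X$ with
$rs=\mathrm{id}$.
\end{thm}

Weber's proof rests on the Decomposition Theorem \cite{BBD,Sa} and on
the morphisms of intersection complexes constructed in \cite{BBFGK}.
M.~Hanamura and M.~Saito \cite{HS} derived these morphisms, and the
statement on pure homology, from Gabber's purity theorem; see also
\cite[Theorem 2.1]{BE} for varieties over finite fields. These
deductions are short, but they rely on weights in positive
characteristic or on Hodge modules. M.~de~Cataldo and L.~Migliorini
\cite{dCM} proved the Decomposition Theorem by classical Hodge theory,
through a long simultaneous induction. The principle that the
Hodge--Riemann relations split perverse sheaves is theirs.

The closest work, and the shortest complete route known to us, is the
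recent proof of the Decomposition Theorem by X.~Wen \cite{Wen}. It
studies perverse sheaves through the anti-invariant cohomology of
double covers, and obtains relative Hard Lefschetz from Hard Lefschetz
on the covers. We use both ideas. To split perverse sheaves, Wen lets
the cover vary and builds a fully faithful functor to local systems on
the parameter space. This takes an inversion theorem for an incidence
transform and a formula for its generic rank, proved with
characteristic classes. Deligne's semisimplicity theorem is then
applied to the family of covers.

Our proof has none of these three steps. To show that a perverse sheaf
vanishes we test it on \emph{one} cover, taken over a linear subspace
which meets its support in a finite set. There a nonzero sheaf is
visible for a trivial reason (Lemma~\ref{test}). The splitting of
$\IC_X$ is itself expressed as the vanishing of a perverse sheaf, and
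on the cover this vanishing is the Hodge--Riemann inequality
(Proposition~\ref{key}(2)). There is no family of covers, no monodromy,
and no induction on dimension or on strata. The argument gives the
whole of Weber's theorem, though not the whole Decomposition Theorem.

We take for granted Chow's lemma, resolution of singularities, and the
formal properties of constructible complexes, perverse sheaves and
$\IC_X$ (\cite[\S\S1--2]{BBD}, \cite{GM}). Beyond these we use four
classical facts.
\begin{description}
\item[\rm(1)] \emph{Artin vanishing} \cite[4.1.2]{BBD}. If $P$ is a
perverse sheaf on an affine variety $Z$, then $H^i_c(Z;P)=0$ for $i<0$.
\item[\rm(2)] \emph{Transversality}. Given two maps from smooth
varieties to $\PP^N$, a general translate of the first under
$PGL_{N+1}$ is transverse to the second \cite{Kl}. If $M$ is smooth of
dimension $N-d$ and $g:M\to\PP^N$ is transverse to a Whitney
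stratification, then the complex orientations give a canonical
isomorphism $g^*A[-2d]\simeq g^!A$ for every complex $A$ constructible
along that stratification \cite[5.4.13]{KS}.
\item[\rm(3)] \emph{Hard Lefschetz and Hodge--Riemann}
\cite[Chapter 6]{Vo}. Let $Z$ be smooth and projective of pure
dimension $m$, with an ample class $\eta$. Then
$\eta^i:H^{m-i}(Z)\to H^{m+i}(Z)$ is bijective for $i\geq0$. If
$0\neq x\in H^m(Z)$ and $\eta\cup x=0$, then $x\cup Cx\neq0$. Here $C$
is the Weil operator, acting by $(\sqrt{-1})^{p-q}$ on $H^{p,q}$.
\item[\rm(4)] \emph{Mixed Hodge structures} \cite[\S8.2]{De}. Algebraic
maps induce morphisms of mixed Hodge structures in cohomology. If
$\pi:Y\to X$ is a surjective map of complete varieties and $Y$ is
smooth, then the kernel of $\pi^*$ on $H^k(X)$ is $W_{k-1}H^k(X)$
\cite[8.2.5]{De}.
\end{description}

\section{Definition through {\sc (a)} and {\sc (b)}}

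We take the smallest subspaces which satisfy the first two conditions.

\begin{defn}\label{def}
$\IM_k(X)$ is the sum of the subspaces $\varphi_*H_k(Z)$, where
$\varphi:Z\to X$ runs over all algebraic maps with $Z$ smooth.
\end{defn}

Properties {\sc (a)} and {\sc (b)} are immediate. Uniqueness in
Theorem~\ref{main1} is clear too, since {\sc (a)} and {\sc (c)} force
\begin{equation}\label{res}
\IM_k(X)=\pi_*H_k(Y)\tag{$*$}
\end{equation}
for every proper surjective $\pi:Y\to X$ with $Y$ smooth.

\section{Proof of {\sc (c)}}\label{proofc}

This is the usual transfer argument. Let $\varphi:Z\to X$ be a map with
$Z$ smooth and connected. The projection $Z\times_XX'\to Z$ is proper
and surjective. Choose a closed point of its generic fibre, and let
$Z'$ be a resolution of the closure of that point. We get maps
$q:Z'\to Z$ and $\varphi':Z'\to X'$ with $f\varphi'=\varphi q$, where
$q$ is proper and generically finite of some degree $e>0$. For
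$\alpha\in H_c^*(Z)$ we have
$$q_*(q^*\alpha\cap[Z'])=e\,\alpha\cap[Z],$$
so $q_*$ is surjective by Poincar\'e duality. Hence
$$\varphi_*H_k(Z)=f_*\varphi'_*H_k(Z')\subset f_*\IM_k(X').$$
Together with {\sc (b)} this proves {\sc (c)}, and therefore
\eqref{res}.\qed

\section{Proof of {\sc (d)}}

Let $Y$ be the disjoint union of resolutions of the components of $X$,
and $\pi:Y\to X$ the natural map. By \eqref{res}, $\IM_k(X)$ is the
annihilator of $\ker\pi^*$. By fact (4), this kernel is
$W_{k-1}H^k(X)$.\qed

\section{Odd cohomology}\label{odd}

Fix an algebraic Whitney stratification of $\PP^N$ with connected
strata. In this section all complexes on $\PP^N$ are bounded and
constructible along it. This condition is preserved by Verdier duality
$D$, by the perverse cohomology functors $\pH^i$, and by perverse
kernels and cokernels.

Fix $0\leq d\leq N$ and consider the smooth quadric
$$M=\{t^2=x_0^2+\dots+x_{N-d}^2\}\subset\PP^{N-d+1}.$$
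The involution $\sigma:t\mapsto-t$ has fixed locus $F=M\cap\{t=0\}$, and
$M\setminus F$ is affine. Forgetting $t$ makes $M$ a double cover of
$\PP^{N-d}$. Composing with a general linear embedding of $\PP^{N-d}$
we obtain a finite map
$$g:M\to\PP^N,\qquad g\sigma=g.$$
By fact (2), $g$ and $g|_F$ are transverse to all strata. In particular
$g(F)$ misses the strata of dimension $\leq d$. For a complex $A$ on
$\PP^N$ put
$$V^i(A)=H^i(M;g^*A[-d])^-,$$
where the superscript denotes the $(-1)$-eigenspace of $\sigma$. These
functors turn distinguished triangles into long exact sequences.

The next lemma is a variant of \cite[Lemma 3.2]{Wen}, which is proved
there with the incidence transform as a step towards the rank formula.

\begin{lem}\label{test}
The functor $V^0$ is exact on perverse sheaves, and there are natural
isomorphisms $V^0(\pH^iA)\simeq V^i(A)$. If $P$ is a nonzero perverse
sheaf with $\dim\supp P=d$, then $V^0(P)\neq0$.
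\end{lem}

\begin{proof}
The functor $g^*[-d]$ commutes with $D$ by fact (2). It preserves the
support condition, because $g^{-1}$ lowers the dimension of each
stratum by $d$. So it preserves perverse sheaves.

Let $P$ be perverse and $i<0$. By Artin vanishing on $M\setminus F$,
the restriction
$$H^i(M;g^*P[-d])\longrightarrow H^i(F;(g|_F)^*P[-d])$$
is injective. Since $\sigma$ acts trivially on the target, $V^i(P)=0$.
The isomorphism of fact (2) commutes with $\sigma$, as it is canonical
and $\sigma$ preserves the orientation. Hence $V^i(P)$ is dual to
$V^{-i}(DP)$ for all $i$, and we conclude that
$$V^i(P)=0\quad\hbox{for all }i\neq0.$$
Exactness follows from the long exact sequence. The isomorphisms
$V^0(\pH^iA)\simeq V^i(A)$ follow from the perverse truncation
triangles.

Now let $\dim\supp P=d$. The linear space $g(M)$ has codimension $d$,
so it meets $\supp P$. By transversality the intersection is a finite
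set $T$, contained in the $d$-dimensional strata of $\supp P$. The
stalks of $P$ on these strata are nonzero. Each point of $T$ has two
preimages, exchanged by $\sigma$. Thus
$V^i(P)\simeq\bigoplus_{z\in T}\mathcal H^{i-d}(P)_z$. This is nonzero
for some $i$, which can only be $0$.
\end{proof}

\section{Proof of Theorem \ref{retract}}\label{retraction}

Let $Y\subset\PP^L$ be a smooth connected locally closed subvariety of
dimension $n$, with hyperplane class $\eta\in H^2(Y)$. Let
$\pi:Y\to X$ be any proper map, and put $K=R\pi_*\Q_Y[n]$. Let
$j:U\to Y$ be the inclusion of a Zariski open set such that
$\eta|_U=0$. The morphisms $j_!\Q_U\to\Q_Y\to Rj_*\Q_U$ induce
$$\pH^0(R\pi_*j_!\Q_U[n])\xrightarrow{\ a\ }\pH^0K
\xrightarrow{\ b\ }\pH^0(R\pi_*Rj_*\Q_U[n]).$$

\begin{prop}\label{key}
In this situation:
\begin{description}
\item[\rm(1)] $\eta^i:\pH^{-i}K\to\pH^iK$ is an isomorphism for every
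$i>0$;
\item[\rm(2)] $\im a\cap\ker b=0$.
\end{description}
\end{prop}

\begin{proof}
\emph{Reduction to the projective case.} Both claims are Zariski local
on $X$ and are unaffected by a closed embedding of $X$. So we may
assume that $X=\C^N$. As $\pi$ is proper, $Y$ is then a closed
subvariety of $\C^N\times\PP^L$. Resolve its closure in
$\PP^N\times\PP^L$ by blow-ups with centres disjoint from $Y$. The
result is a smooth projective variety $\overline Y$ over $\PP^N$, whose
part over $\C^N$ is $Y$. It carries an ample bundle
$\mathcal O(c,c)(-E)$, with $c>0$ and $E$ a divisor disjoint from $Y$.
The class of this bundle restricts to $c\eta$ on $Y$, hence to $0$ on
$U$. It therefore suffices to prove both claims when $X=\PP^N$, $Y$ is
projective, and $\eta$ is an ample class vanishing on $U$.

\emph{The cover.} Let $P$ be the kernel or the cokernel of one of the
maps in (1), or the intersection in (2). Suppose that $P\neq0$, and put
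$d=\dim\supp P$. Stratify $\PP^N$ so that the three direct images above
are constructible. Choose $g:M\to\PP^N$ as in \S\ref{odd}, transverse
also to $\pi$. Then
$$Y'=Y\times_{\PP^N}M$$
is smooth and projective of pure dimension $m=n-d$. The projection
$h:Y'\to Y$ is finite, so $\eta'=h^*\eta$ is ample. It is also
$\sigma$-invariant. Lemma~\ref{test} and proper base change give
$$V^0(\pH^iK)=V^i(K)=H^{m+i}(Y')^-.$$
We show that $V^0(P)=0$, in contradiction with Lemma~\ref{test}.

\emph{Case} (1). The functor $V^0$ carries the map in question to
$$\eta'^{\,i}:H^{m-i}(Y')^-\longrightarrow H^{m+i}(Y')^-,$$
which is bijective by Hard Lefschetz. Since $V^0$ is exact, $V^0(P)=0$.

\emph{Case} (2). Put $U'=h^{-1}(U)$ and
$$I=\im\big(H^m_c(U')\to H^m(Y')\big)
=\ker\big(H^m(Y')\to H^m(Y'\setminus U')\big).$$
By the first description, a class on $Y'$ which vanishes on $U'$ has
zero cup product with $I$. By the second, $I$ is a Hodge substructure,
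so $C$ preserves $I\otimes\R$.

Let $x\in V^0(P)=\im V^0(a)\cap\ker V^0(b)$. By proper base change,
$V^0(a)$ and $V^0(b)$ are obtained by applying $H^m(Y';-)^-$ to
$$h^*j_!\Q_U\longrightarrow\Q_{Y'}\longrightarrow h^*Rj_*\Q_U.$$
The left term is the extension of $\Q_{U'}$ by zero, so $x\in I$. The
right arrow is an isomorphism over $U'$, so $x|_{U'}=0$. Thus $\eta'$
and $x$ vanish on $U'$, while $x$ and $Cx$ lie in $I\otimes\R$.
Therefore
$$\eta'\cup x=0\qquad\hbox{and}\qquad x\cup Cx=0.$$
The Hodge--Riemann relations give $x=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{retract}]
Choose a dense Zariski open set $u:U\hookrightarrow X$ over which $\pi$
is an isomorphism, and regard it as an open set of $Y$. After removing
a hyperplane section from $U$ we have $\eta|_U=0$. The composition $ba$
is now the natural map
$$\pH^0(u_!\Q_U[n])\longrightarrow\pH^0(Ru_*\Q_U[n]).$$
Its image is the intermediate extension of $\Q_U[n]$, that is, $\IC_X$.
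By Proposition~\ref{key}(2), $b$ maps $\im a$ isomorphically onto
$\IC_X$. By Proposition~\ref{key}(1) and the formal Lemma~\ref{split}
of the Appendix, $\pH^0K$ is a direct summand of $K$. We obtain a
morphism
$$s:\IC_X\simeq\im a\hookrightarrow\pH^0K\longrightarrow K,$$
which is an isomorphism over $U$. Both $\IC_X$ and $K$ are self-dual,
so $Ds$ is a morphism $K\to\IC_X$, again an isomorphism over $U$. The
endomorphism $Ds\circ s$ of the simple perverse sheaf $\IC_X$ is
nonzero, hence invertible. Put $r=(Ds\circ s)^{-1}\circ Ds$.
\end{proof}

\section{Proof of {\sc (e)}}\label{proofe}

First let $X$ be irreducible of dimension $n$. Chow's lemma and
resolution provide $\pi:Y\to X$ as in Theorem~\ref{retract}. Put
$K=R\pi_*\Q_Y[n]$. As in \cite[\S6]{We}, we use the fact that a
suitable space of morphisms is a line. By adjunction,
$$\Hom(K,\DD_X[-n])=\Hom(\Q_Y[n],\DD_Y[-n])=H^0(Y)=\Q.$$
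This line is spanned by the trace morphism $\tr$, which induces
$\pi_*:H_k(Y)\to H_k(X)$ on $H_c^{n-k}(X;-)$. Hence for some $c\in\Q$
$$\iota_X\circ r=c\cdot\tr,\qquad\hbox{and so}\qquad
\iota_X=c\cdot\tr\circ s.$$
Here $c\neq0$, because $\iota_X\neq0$. Thus each of $\iota_X$ and $\tr$
factors through the other, and they have the same image in $H_k(X)$. By
\eqref{res} this image is $\IM_k(X)$. Note that the argument applies to
\emph{any} nonzero morphism $\IC_X\to\DD_X[-n]$ in place of $\iota_X$.

For arbitrary $X$ with irreducible components $X_i$, apply {\sc (c)} to
the map $\bigsqcup X_i\to X$. This gives
\begin{equation}\label{comp}
\IM_k(X)=\sum_i\im\big(\IH_k(X_i)\to H_k(X)\big).\tag{$**$}
\end{equation}
If $X$ is equidimensional, then $\IH_k(X)=\bigoplus_i\IH_k(X_i)$,
compatibly with the maps to $H_k(X)$, and {\sc (e)} follows.\qed

\section{Proof of {\sc (f)}}

We follow \cite[\S3]{We}, and first recover the irreducible components
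$X_i$ from the topology. Let $X^\circ$ be the union of the open subsets
$B\subset X$ which are homeomorphic to some $\R^l$. Every component
which meets such a $B$ has real dimension $l$, by invariance of
dimension. So the closed subset $B\cap\Sing X$ of $B$ has dimension at
most $l-2$ and does not disconnect $B$. Consequently $B$ meets only one
component, and the sets $X^\circ\cap X_i$ are open and disjoint. Each
of them contains $X_i\setminus\Sing X$, which is connected and dense in
$X_i$. Hence the $X_i$ are the closures of the connected components of
$X^\circ$.

By \eqref{comp} we may now assume that $X$ and $X'$ are irreducible.
The homeomorphism $f$ identifies their dualizing complexes, and also
their intersection complexes \cite[\S4]{GM}. It thus carries $\iota_X$
to a nonzero morphism $\IC_{X'}\to\DD_{X'}[-n]$. By \S\ref{proofe} the
image of that morphism in homology is $\IM_k(X')$.\qed

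\section{Borel--Moore homology and the dual groups}\label{variants}

Define $\IM_k^{BM}(X)\subset H_k^{BM}(X)$ as in Definition~\ref{def},
allowing only proper maps $\varphi$. Then {\sc (a)}--{\sc (f)} hold,
with {\sc (b)} restricted to proper maps. Only two changes are needed.
In \S\ref{proofc} take $\alpha\in H^*(Z)$, and note that $\varphi'$ is
proper when $\varphi$ is. In \S\ref{proofe} apply $H^{n-k}$ instead of
$H_c^{n-k}$.

Let $\KER^k(X)\subset H^k(X)$ be the annihilator of $\IM_k(X)$.
Transposing {\sc (a)}--{\sc (f)} gives \cite[Theorem 1.7]{We}. Namely,
$\KER^k$ vanishes for smooth varieties, is preserved by algebraic
pull-backs and by homeomorphisms, and satisfies
$(f^*)^{-1}\KER^k(X')=\KER^k(X)$ for proper surjective $f:X'\to X$.
It equals $W_{k-1}H^k(X)$ for complete $X$, and
$\ker(H^k(X)\to\IH^k(X))$ for equidimensional $X$. The annihilator of
$\IM^{BM}_k(X)$ gives the version with compact supports.

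\section{Appendix}

For completeness we prove the case of Deligne's splitting criterion
\cite{De0} used above. The argument is a standard one; compare
\cite{VdB}.

\begin{lem}\label{split}
Let $K$ be a bounded constructible complex. Suppose that for each $i>0$
there is a morphism $\eta_i:K\to K[2i]$ inducing an isomorphism
$\pH^{-i}K\to\pH^iK$. Then $K\simeq\bigoplus_i(\pH^iK)[-i]$.
\end{lem}

\begin{proof}
Suppose that $\pH^iK=0$ for $|i|>l$. We use induction on $l$, the case
$l=0$ being trivial. For $l>0$ the composition
$$(\pH^{-l}K)[l]\longrightarrow K\xrightarrow{\ \eta_l\ }K[2l]
\longrightarrow(\pH^lK)[l],$$
whose outer arrows are truncation maps, is an isomorphism. So the first
arrow has a left inverse and the last one has a right inverse. The two
truncation triangles therefore split, and
$$K\simeq(\pH^{-l}K)[l]\oplus K'\oplus(\pH^lK)[-l],$$
where $\pH^iK'=0$ for $|i|\geq l$. The components $K'\to K'[2i]$ of the
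$\eta_i$ induce the same maps on $\pH^{-i}$ as before for $0<i<l$. So
the inductive hypothesis applies to $K'$.
\end{proof}

\end{document}
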